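\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\F{{\mathbb F}}
\def\R{{\mathbb R}}
\def\G{\Gamma}
\def\eps{\varepsilon}

\title{Large Sumsets in Multiplicative Subgroups\\ Come from Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$ and any $\eps>0$, and let $\G$ be a large multiplicative subgroup of a finite field of characteristic $p$. We show that if $A+B\subseteq \G\cup\{0\}$ and $|A|,|B|\ge |\G|^{\eps}$, then $A$ and $-B$ lie in an affine image of a subfield of size $|\G|^{O_{p,\eps}(1)}$. In particular, if $n$ is prime, $\G\subseteq \F_{2^n}^*$ has order at most $2^{\delta n}$ and $A-A\subseteq\G\cup\{0\}$, then $|A|\ll |\G|^{O(1/\log(1/\delta))}$.
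\end{abstract}

\section{Introduction}
\label{sec:intro}

For finite subsets $A,B$ of a field we write $A+B$, $A-B$ and $AB$ for the sets of all sums, differences and products of an element of $A$ and an element of $B$. One form of the sum--product phenomenon is that a sumset or a difference set cannot have much multiplicative structure. Shkredov \cite{Sh} proved that $|(A-A)(A-A)|\gg |A-A|^{1+c}$ for finite $A\subset\R$. Balog, Roche-Newton and Zhelezov \cite{BRZ} put forward the stronger principle that repeated multiplication of $A-A$ by itself should produce a set larger than any fixed power of $|A|$. In a finite field the most structured sets are the multiplicative subgroups, and for them this principle leads to the following question.

\medskip
{\bf Problem.}
{\it Let $\eps>0$ and let $\G\subseteq\F_q^*$ be a subgroup with $|\G|\le q^{\delta}$, where $\delta>0$ is small. Suppose that
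\begin{equation}\label{f:biclique}
    A+B\subseteq \G\cup\{0\}\,.
\end{equation}
Must $\min\{|A|,|B|\}\le |\G|^{\eps}$, unless the configuration comes from a subfield?}
\medskip

When $B=-A$, condition (\ref{f:biclique}) says that $A$ is a clique in the generalized Paley graph defined by $\G$. Shkredov approached this case through the set
$$
    R[A]=\left\{\frac{a_1-a}{a_2-a}~:~a,a_1,a_2\in A,\ a_2\ne a\right\}
$$
and obtained the following bound.

\begin{theorem}[\cite{Sh}]\label{t:Sh}
Let $p$ be a prime and let $\G\subseteq \F_p^*$ be a subgroup with $|\G|<p^{3/4}$. If $A-A\subseteq\xi\G\cup\{0\}$ for some $\xi\neq 0$, then $|A|\ll|\G|^{4/9}$.
\end{theorem}

The exponent was lowered to $5/12+o(1)$ in \cite{MPRRS}. The argument of \cite{Sh} gives $1/3+o(1)$ if one inserts the recent Szemer\'edi--Trotter theorem of Lewko \cite{Lewko} and Miao and Xie \cite{MX}. For two sets and an arbitrary proper subgroup of $\F_p^*$, Hanson and Petridis \cite{HP} showed that (\ref{f:biclique}) implies $|A||B|\le|\G|+|A\cap(-B)|$, and Cochrane \cite{Cochrane} has now proved that $\min\{|A|,|B|\}<10|\G|^{2/5}$.

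In other finite fields subfields do produce large configurations. Blokhuis \cite{Blokhuis} and Sziklai \cite{Sziklai} proved that, for a proper subgroup of $\F_{Q^2}^*$ whose index divides $Q+1$, every clique of the extremal size $Q$ is an affine image of $\F_Q$. Further results on additive properties of subgroups of general finite fields can be found in \cite{Shparlinski}, \cite{Zhelezov}, \cite{CCS}. We know of no earlier result that reaches arbitrarily small exponents $\eps$ for arbitrary sets $A,B$ and subgroups whose order is a fixed power of $q$.

\bigskip

We answer the Problem affirmatively in every fixed characteristic. Given $A$ and $B$, let $K(A,B)$ be the subfield generated by $R[A\cup(-B)]$. Equivalently, it is the smallest subfield $K$ such that $A\cup(-B)\subseteq\lambda K+\mu$ for some $\lambda$ and $\mu$. Throughout the paper
$$
    C=30000\,,\qquad c_p=\frac{1}{2C\log p}\,.
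$$
We have not tried to optimize $C$.

\begin{theorem}\label{t:main}
Let $q$ be a power of a prime $p$, let $\G\subseteq\F_q^*$ be a subgroup, and let $A,B\subseteq\F_q$ be sets with $N:=\min\{|A|,|B|\}\ge p^{C}$. Suppose that for each $b\in B$ there is $\xi_b\in\F_q^*$ with
\begin{equation}\label{f:hyp}
    A+b\subseteq \xi_b\G\cup\{0\}\,.
\end{equation}
Then, with $K=K(A,B)$,
\begin{equation}\label{f:main}
    \frac{\log|\G|}{\log N}\ \ge\ c_p\,\log\left(\frac{2\log|K|}{\log N}\right).
\end{equation}
\end{theorem}

Hypothesis (\ref{f:hyp}) is weaker than (\ref{f:biclique}), and there is no restriction on the size of $\G$. Taking $B=-A$, we see that the group generated by the nonzero elements of $R[A]$ is larger than any prescribed power of $|A|$, provided that the field they generate is larger than a suitable power of $|A|$. This can be restated as a structure theorem. It is an analogue of the results of Blokhuis and Sziklai in which the sets need only have polynomial size.

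\begin{corollary}\label{c:structure}
In the setting of Theorem \ref{t:main}, suppose that $N\ge|\G|^{\eps}$. Then $A$ and $-B$ lie in a common affine image of a subfield $K$ with
$$
    |K|\le N^{L}\,,\qquad L=p^{2C/\eps}\,.
$$
\end{corollary}

The example $A=B=K$, $\G=K^*$ shows that subfields cannot be left out. If $\G$ has small intersections with the proper subfields, then we get the bound asked for in the Problem.

\begin{corollary}\label{c:paley}
Let $q$ be a power of a prime $p$, let $0<\delta<1$, and let $\G\subseteq\F_q^*$ be a subgroup with $|\G|\le q^{\delta}$. Suppose that $|\G\cap K|\le T$ for every proper subfield $K$ of $\F_q$. If $A,B\subseteq\F_q$ satisfy {\rm(\ref{f:biclique})}, or merely {\rm(\ref{f:hyp})}, then
\begin{equation}\label{f:paley}
    \min\{|A|,|B|\}\le\max\left\{|\G|^{1/(c_p\log(1/\delta))},\ T+1,\ p^{C}\right\}.
\end{equation}
If $q=p^n$ with $n$ prime, then the term $T+1$ may be omitted.
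\end{corollary}

Thus, when $p$ is fixed, $n$ is prime and $|\G|=q^{o(1)}$ tends to infinity, the clique number of the generalized Paley graph is $|\G|^{o(1)}$. Another way to read (\ref{f:paley}) is that the intersection of more than $|\G|^{\eps}$ additive shifts of such a subgroup has at most $|\G|^{\eps}$ elements. For comparison, the bound of Shkredov and Vyugin \cite{SV} for a large fixed number of shifts in $\F_p$ has exponent slightly above $1/2$.

Our method needs the degree of the field to be large, and it gives nothing in $\F_p$. It also needs $\G$ to be a group rather than a set with small product set, and it needs all the sums to lie in $\G\cup\{0\}$. So we do not settle the density problem posed in \cite{Sh}, in which only a proportion of the differences is assumed to lie in the structured set.

\bigskip

The proof starts from the identity
\begin{equation}\label{f:frob}
    (a+b)^{e(I)}=\prod_{i\in I}\bigl(a^{p^i}+b^{p^i}\bigr)\,,\qquad\text{where}\quad e(I)=\sum_{i\in I}p^i\,.
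\end{equation}
Under (\ref{f:biclique}) the left-hand side, as a function on $A\times B$, depends only on the residue of $e(I)$ modulo $|\G|$. Hence $|\G|$ is at least the number of different functions on the right. Counting products of Frobenius conjugates is a known way to bound the order of a single element from below; see von zur Gathen and Shparlinski \cite{GS}, Gao \cite{Gao} and Voloch \cite{Voloch}.

It is easy to tell the functions (\ref{f:frob}) apart when $I$ is confined to an interval of length about $\log_pN$, but there are at most $N$ such sets. The new step is to show that, for completely arbitrary $A$ and $B$, one can scatter $\gg\log_pN$ elements of $I$ over all $n=[K:\F_p]$ positions, in many ways, so that the conjugates $a^{p^i}$, $i\in I$, satisfy no relation of degree at most two in each variable. We prove this with a linear form of Petridis's lemma. For such $I$, unique factorization recovers $I$ from the function (\ref{f:frob}).

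Section \ref{sec:prelim} contains three lemmas from linear algebra. In Section \ref{sec:free} we construct the sets $I$, and in Section \ref{sec:proof} we prove Theorem \ref{t:main}. The corollaries are derived in Section \ref{sec:app}, together with applications to shifted subgroups.

Logarithms without a subscript are binary, and $X\ll Y$ means $X=O(Y)$.

\section{Preliminaries}
\label{sec:prelim}

From now on $\F=\F_q$ has characteristic $p$. For $A\subseteq\F$ let $\F^A$ be the algebra of functions $A\to\F$ with pointwise operations. If $X,Y\subseteq\F^A$ are subspaces, then $XY$ denotes the \emph{linear span} of the products $fg$ with $f\in X$, $g\in Y$. For $A'\subseteq A$ we put $X|_{A'}=1_{A'}X$; this space is isomorphic to the space of restrictions to $A'$ of the elements of $X$. All dimensions are taken over $\F$.

The first lemma is a linear version of Petridis's lemma \cite{Petridis}, with several multipliers. Linear versions go back to Lecouvey \cite{Lecouvey}. The proof is Petridis's, and we give it because our algebra has zero divisors.

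\begin{lemma}\label{l:petridis}
Let $V\ne 0$ and $U_1,\dots,U_k$ be subspaces of $\F^A$ such that $\sum_j\dim(VU_j)\le\kappa\dim V$. Then there is a nonzero subspace $X\subseteq V$ such that every subspace $Z\subseteq\F^A$ satisfies
\begin{equation}\label{f:petridis}
    \sum_{j=1}^k\dim(XZU_j)\le\kappa\dim(XZ)\,.
\end{equation}
\end{lemma}

\begin{proof}
Choose a nonzero subspace $X\subseteq V$ for which $\kappa_0=\sum_j\dim(XU_j)/\dim X$ is minimal. Then $\kappa_0\le\kappa$, and $\sum_j\dim(YU_j)\ge\kappa_0\dim Y$ for all subspaces $Y\subseteq X$. We prove (\ref{f:petridis}) with $\kappa_0$ in place of $\kappa$ by induction on $\dim Z$. The case $Z=0$ is trivial.

Write $Z=Z'\oplus\F z$ and let $Y=\{f\in X: fz\in XZ'\}$. Then
$$
    \dim(XZ)=\dim(XZ')+\dim X-\dim Y\,.
$$
Multiplication by $z$ maps $XU_j$ onto the quotient $XZU_j/XZ'U_j$, and the kernel of this map contains $YU_j$. Therefore
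$$
    \dim(XZU_j)\le\dim(XZ'U_j)+\dim(XU_j)-\dim(YU_j)\,.
$$
The sum over $j$ of the right-hand side is at most $\kappa_0(\dim(XZ')+\dim X-\dim Y)=\kappa_0\dim(XZ)$.
\end{proof}

The second lemma allows us to discard functions with small support.

\begin{lemma}\label{l:support}
Let $V\subseteq\F^A$ be a subspace, let $A_*\subseteq A$ and let $M\ge1$. There is a set $A'\subseteq A_*$ with $|A_*\setminus A'|\le M\dim V$ such that each nonzero element of $V|_{A'}$ is nonzero at $M$ or more points.
\end{lemma}

\begin{proof}
Start with $A'=A_*$. As long as some nonzero element of $V|_{A'}$ has support of size less than $M$, delete this support from $A'$. Each deletion decreases $\dim V|_{A'}$, so there are at most $\dim V$ deletions.
\end{proof}

The last lemma is a statement of Sauer--Shelah type. We prove it by the familiar method of standard monomials; compare \cite{ARS}.

\begin{lemma}\label{l:shatter}
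Let $z_1,\dots,z_w\in\F^A$, let $D\ge2$ be an integer and let $k\ge0$ be a real number. Suppose that the monomials $z_1^{\alpha_1}\cdots z_w^{\alpha_w}$ with $0\le\alpha_i<D$ span a space of dimension greater than $9^wD^k$. Then there is a set $S\subseteq\{1,\dots,w\}$ with $|S|>k$ such that the $3^{|S|}$ functions $\prod_{i\in S}z_i^{\alpha_i}$, $\alpha_i\in\{0,1,2\}$, are linearly independent.
\end{lemma}

\begin{proof}
Order the vectors $\alpha\in{\mathbb Z}_{\ge0}^w$ first by $|\alpha|=\sum_i\alpha_i$ and then lexicographically. Call $\alpha$ \emph{standard} if $z^\alpha$ is not a linear combination of the functions $z^\beta$ with $\beta$ preceding $\alpha$. The functions $z^\alpha$ with $\alpha$ standard are linearly independent, and those with $|\alpha|\le w(D-1)$ span a space containing all the monomials in the statement. The order is invariant under translation, so every vector that is coordinatewise at most a standard vector is standard. It is therefore enough to find a standard vector with more than $k$ coordinates that are at least $2$.

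Suppose that there is none. Put $\rho=1-1/D$, so that $\rho^{-(D-1)}\le 3$ and $\sum_{j\ge0}\rho^j=D$. We sort the standard vectors according to the set $S=\{i:\alpha_i\ge2\}$. The number of standard vectors with $|\alpha|\le w(D-1)$ is then at most
$$
    \rho^{-w(D-1)}\sum_{\alpha\ \mathrm{standard}}\rho^{|\alpha|}
    \le 3^w\sum_{|S|\le k}2^{w-|S|}D^{|S|}\le 9^wD^k\,.
$$
This contradicts the hypothesis.
\end{proof}

\section{Free sets of Frobenius powers}
\label{sec:free}

For an integer $i\ge0$ let $x_i\in\F^A$ be the function $a\mapsto a^{p^i}$. Each $x_i$ is injective.

\begin{definition}
A finite set $I$ of nonnegative integers is \emph{free on $A$} if the $3^{|I|}$ functions
$$
    \prod_{i\in I}x_i^{\alpha_i}\,,\qquad \alpha_i\in\{0,1,2\}\,,
$$
are linearly independent in $\F^A$.
\end{definition}

Subsets of a free set are free. The purpose of this section is to show that there are always many free sets, whatever the structure of $A$.

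\begin{proposition}\label{p:free}
Let $u\ge1$ and $n\ge Cu$ be integers, and let $A,B\subseteq\F$ satisfy $|A|,|B|\ge p^{Cu}$. Then at least
$$
    \left(\frac{n}{448u}\right)^{u}
$$
of the $u$-element subsets of $\{0,1,\dots,n-1\}$ are free both on $A$ and on $B$.
\end{proposition}

We fix the parameters
$$
    D=2^{28},\qquad w=2u,\qquad m=60u,\qquad M=2^mp^{448m},\qquad
    s_r=9^{w-r}D^wM\quad(0\le r\le w)\,.
$$
They satisfy
\begin{equation}\label{f:param}
    D^w=2^{56u}<2^m\qquad\text{and}\qquad s_0\le 2^{64u}\,2^{60u}\,p^{26880u}<p^{Cu}\,.
\end{equation}
Let $U_i\subseteq\F^A$ be the span of $1,x_i,\dots,x_i^{D-1}$. For a sequence ${\bf i}=(i_1,\dots,i_r)$ of nonnegative integers with $r\le w$ put
$$
    V_{\bf i}=U_{i_1}\cdots U_{i_r}\,.
$$
For the empty sequence this is the space of constants. Clearly $\dim V_{\bf i}\le D^r$. We call ${\bf i}$ \emph{good for $A$} if
$$
    \dim V_{\bf i}|_{A'}\ge(D/8)^r\qquad\text{for all } A'\subseteq A\text{ with }|A\setminus A'|\le s_r\,.
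$$
By a \emph{block} we mean a set of the form $\{i_0+28k:0\le k<16m\}$ with $i_0\ge0$. The next lemma says that most elements of any block extend a good sequence to a good sequence. The position of the block is arbitrary, and this is the source of the gain in Theorem \ref{t:main}.

\begin{lemma}\label{l:growth}
Let ${\bf i}$ be a sequence of length $r<w$ which is good for $A$. Then every block has fewer than $4m$ elements $j$ for which $({\bf i},j)$ is not good for $A$.
\end{lemma}

\begin{proof}
Suppose that a block with least element $i_0$ contains a set $J$ of $4m$ such elements. For each $j\in J$ choose $A_j\subseteq A$ with
\begin{equation}\label{f:Aj}
    |A\setminus A_j|\le s_{r+1}\,,\qquad \dim\,(V_{\bf i}U_j)|_{A_j}<(D/8)^{r+1}\,.
\end{equation}
Let $A_*$ consist of the points of $A$ that lie outside $A_j$ for at most $m/2$ values of $j\in J$. Double counting gives $|A\setminus A_*|\le8s_{r+1}$. By Lemma \ref{l:support} there is $A'\subseteq A_*$ with
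$$
    |A\setminus A'|\le8s_{r+1}+MD^w\le9s_{r+1}=s_r
$$
such that every nonzero element of $V:=V_{\bf i}|_{A'}$ has support of size at least $M$. Since ${\bf i}$ is good, $\dim V\ge(D/8)^r$.

Put $U'_j=U_j|_{A_j}$. Then $VU'_j=(V_{\bf i}U_j)|_{A'\cap A_j}$, so (\ref{f:Aj}) gives $\dim(VU_j')\le(D/8)\dim V$ for each $j\in J$. Lemma \ref{l:petridis} now provides a nonzero subspace $X\subseteq V$ such that
\begin{equation}\label{f:X}
    \sum_{j\in J}\dim(XZU'_j)\le m\,(D/2)\dim(XZ)\qquad\text{for every subspace }Z\subseteq\F^A\,.
\end{equation}
Fix a nonzero $f\in X$ and let $\Omega_0$ be its support. Then $\Omega_0\subseteq A_*$ and $|\Omega_0|\ge M$.

We next choose distinct $j_1,\dots,j_m\in J$, one at a time. Let $Z_0$ be the space of constants, and write
$$
    Z_k=U'_{j_1}\cdots U'_{j_k}\,,\qquad \Omega_k=\Omega_0\cap A_{j_1}\cap\dots\cap A_{j_k}\,.
$$
Suppose that $j_1,\dots,j_k$ have been chosen, where $0\le k<m$. By (\ref{f:X}), at most $m$ indices $j\in J$ satisfy $\dim(XZ_kU'_j)>(D/2)\dim(XZ_k)$. As $\Omega_k\subseteq A_*$, we have $\sum_{j\in J}|\Omega_k\setminus A_j|\le(m/2)|\Omega_k|$, so at most $m$ indices satisfy $|\Omega_k\setminus A_j|>|\Omega_k|/2$. Fewer than $m$ indices have been used already. Since $|J|=4m$, we can choose $j_{k+1}$ outside these three classes. After $m$ steps we obtain, using (\ref{f:param}),
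\begin{equation}\label{f:upper}
    \dim(XZ_m)\le(D/2)^m\dim X\le(D/2)^mD^w<D^m
\end{equation}
and
$$
    |\Omega_m|\ge2^{-m}M=p^{448m}\,.
$$

On the other hand, $XZ_m$ contains the $D^m$ functions
\begin{equation}\label{f:lower}
    1_{\Omega_m}\,f\,\prod_{k=1}^m x_{j_k}^{\alpha_k}=1_{\Omega_m}\,f\,x_{i_0}^{E}\,,
    \qquad E=\sum_{k=1}^m\alpha_k\,p^{\,j_k-i_0}\,,\quad 0\le\alpha_k<D\,.
\end{equation}
The numbers $j_k-i_0$ are distinct multiples of $28$ smaller than $448m$, and $D\le p^{28}$. By uniqueness of the expansion in base $p^{28}$, the $D^m$ exponents $E$ are distinct, and all of them are less than $p^{448m}\le|\Omega_m|$. The function $x_{i_0}$ takes $|\Omega_m|$ different values on $\Omega_m$, and $f$ has no zeros there. Hence the functions (\ref{f:lower}) are linearly independent, which contradicts (\ref{f:upper}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:free}]
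Let $\nu=16m\lfloor n/(448m)\rfloor$ and $P=\{28k:0\le k<\nu\}$. The set $P$ is contained in $\{0,\dots,n-1\}$ and is a disjoint union of blocks. Since $n\ge Cu\ge448m$, we have $\nu\ge n/56$.

By (\ref{f:param}) both $|A|$ and $|B|$ exceed $s_0$, so the empty sequence is good for $A$ and for $B$. Each block has $16m$ elements. Applying Lemma \ref{l:growth} to $A$ and to $B$, we see that a sequence of length less than $w$ which is good for both sets has at least $\nu/2$ extensions by an element of $P$ that are again good for both. So at least $(\nu/2)^w$ sequences ${\bf i}\in P^w$ are good for both sets.

Take such a sequence ${\bf i}=(i_1,\dots,i_w)$. On each of $A$ and $B$ we have
$$
    \dim V_{\bf i}\ge(D/8)^w=16^wD^{3w/4}>9^wD^{3w/4}\,.
$$
We apply Lemma \ref{l:shatter} to the functions $x_{i_1},\dots,x_{i_w}$, once on $A$ and once on $B$. This gives two subsets of $\{1,\dots,w\}$, each of size greater than $3w/4$, and they have more than $w/2=u$ common elements. The entries of ${\bf i}$ in any $u$ of these common positions are distinct, because the corresponding functions are linearly independent. They form a set that is free on $A$ and on $B$.

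A given $u$-element set occurs among the entries of at most $w^u\nu^{w-u}$ sequences in $P^w$. Therefore the number of sets that we have found is at least
$$
    \frac{(\nu/2)^{2u}}{(2u)^u\,\nu^{u}}=\left(\frac{\nu}{8u}\right)^u\ge\left(\frac{n}{448u}\right)^u,
$$
as claimed.
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

We first show that a free set can be recovered from the function (\ref{f:frob}), apart from the ambiguity caused by subfields. Recall that $e(I)=\sum_{i\in I}p^i$.

\begin{lemma}\label{l:rigid}
Let $A,B\subseteq\F$ with $0,1\in A$. Let $I$ and $J$ be sets of the same size $u\ge1$, each of them free on $A$ and on $B$. Suppose that for each $b\in B$ there is $\eta_b\in\F^*$ such that
\begin{equation}\label{f:equal}
    (a+b)^{e(I)}=\eta_b\,(a+b)^{e(J)}\qquad\text{for all }a\in A\,.
\end{equation}
Then there is a bijection $\pi:J\to I$ such that $z^{p^j}=z^{p^{\pi(j)}}$ for all $j\in J$ and all $z\in A\cup B$.
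\end{lemma}

\begin{proof}
Write $x_S=\prod_{i\in S}x_i\in\F^A$, and let $L_I$ be the span of the functions $x_S$, $S\subseteq I$. For fixed $b$, identity (\ref{f:frob}) shows that the function $a\mapsto(a+b)^{e(I)}$ equals
$$
    \sum_{S\subseteq I}\Bigl(\prod_{i\in I\setminus S}b^{p^i}\Bigr)\,x_S\,.
$$
Since $I$ is free on $B$, the matrix of these coefficients, with rows indexed by $b\in B$ and columns by $S\subseteq I$, has rank $2^u$. So as $b$ runs over $B$ these functions span all of $L_I$. The same holds for $J$, and (\ref{f:equal}) gives $L_J=L_I$.

Thus for each $S\subseteq J$ there is a polynomial $P_S$ in the variables $(X_i)_{i\in I}$, of degree at most one in each variable, such that $x_S=P_S((x_i)_{i\in I})$ on $A$. If $S,S'\subseteq J$ are disjoint, then $P_SP_{S'}-P_{S\cup S'}$ has degree at most two in each variable and gives the zero function on $A$. As $I$ is free on $A$, it is the zero polynomial. By induction,
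$$
    P_J=\prod_{j\in J}P_{\{j\}}\qquad\text{in }\ \F[X_i:i\in I]\,.
$$
None of the $u$ factors is constant, since $x_j(0)\ne x_j(1)$. Their product has degree at most one in each of the $u$ variables, so no variable occurs in two factors. It follows that there is a bijection $\pi:J\to I$ such that $P_{\{j\}}$ is a polynomial of degree one in the single variable $X_{\pi(j)}$. Evaluating at the points $0$ and $1$ of $A$, we find that $P_{\{j\}}=X_{\pi(j)}$. In other words, $x_j=x_{\pi(j)}$ on $A$, which is the assertion for $z\in A$.

Now fix $b\in B$. By (\ref{f:frob}), (\ref{f:equal}) and the freeness of $I$ on $A$, we have the polynomial identity
$$
    \prod_{i\in I}\bigl(X_i+b^{p^i}\bigr)=\eta_b\prod_{j\in J}\bigl(X_{\pi(j)}+b^{p^j}\bigr)\,.
$$
Comparing the factors that involve $X_{\pi(j)}$, we get $b^{p^j}=b^{p^{\pi(j)}}$.
\end{proof}

Theorem \ref{t:main} is a consequence of the following more precise statement.

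\begin{theorem}\label{t:precise}
Let $\G\subseteq\F^*$ be a subgroup, let $u\ge1$ be an integer, and let $A,B\subseteq\F$ be sets that satisfy {\rm(\ref{f:hyp})} and $|A|,|B|\ge p^{Cu}$. Write $|K(A,B)|=p^n$. Then
$$
    |\G|\ge\left(\frac{n}{448u}\right)^{u}.
$$
\end{theorem}

\begin{proof}
Take two distinct elements $a_0,a_1\in A$, and replace $A$ by $(A-a_0)/(a_1-a_0)$ and $B$ by $(B+a_0)/(a_1-a_0)$. This divides all sums by $a_1-a_0$ and applies an affine map to $A\cup(-B)$. So it preserves both the hypothesis and the field $K=K(A,B)$. We may therefore assume that $0,1\in A$. Then $K$ is the field generated by $A\cup B$. In particular $p^n\ge|A|$, whence $n\ge Cu$.

Let $\mathcal I$ be the family of $u$-element subsets of $\{0,\dots,n-1\}$ that are free on $A$ and on $B$. By Proposition \ref{p:free}, it is enough to show that the numbers $e(I)$, $I\in\mathcal I$, are distinct modulo $|\G|$.

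Suppose that $I,J\in\mathcal I$ and $e(I)\equiv e(J)\pmod{|\G|}$. Let $a\in A$ and $b\in B$. If $a+b\in\xi_b\G$, then $(a+b)^{e(I)-e(J)}=\xi_b^{\,e(I)-e(J)}$. If $a+b=0$, then $(a+b)^{e(I)}=(a+b)^{e(J)}=0$. Hence (\ref{f:equal}) holds with $\eta_b=\xi_b^{\,e(I)-e(J)}$. Let $\pi$ be the bijection from Lemma \ref{l:rigid}. For each $j\in J$ the automorphisms $z\mapsto z^{p^j}$ and $z\mapsto z^{p^{\pi(j)}}$ agree on $A\cup B$, and so they agree on $K$. The Frobenius automorphism of $K$ has order $n$, and $0\le j,\pi(j)<n$. Thus $\pi(j)=j$ for all $j$, that is, $I=J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $u=\lfloor C^{-1}\log_pN\rfloor$. Since $N\ge p^C$, we have $u\ge1$ and
$$
    c_p\log N=\frac{\log_pN}{2C}\le u\le\frac{\log_pN}{C}\,.
$$
With $|K|=p^n$ this gives
$$
    \frac{n}{448u}\ge\frac{C}{448}\cdot\frac{\log|K|}{\log N}\ge\frac{2\log|K|}{\log N}\,,
$$
and the last quantity is at least $2$ because $|K|\ge N$. By Theorem \ref{t:precise},
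$$
    \log|\G|\ge u\log\left(\frac{2\log|K|}{\log N}\right)\ge c_p\log N\cdot\log\left(\frac{2\log|K|}{\log N}\right),
$$
which is (\ref{f:main}).
\end{proof}

\section{Generalized Paley graphs and shifted subgroups}
\label{sec:app}

\begin{proof}[Proof of Corollary \ref{c:structure}]
Take $K=K(A,B)$. The left-hand side of (\ref{f:main}) is at most $1/\eps$. Hence
$2\log|K|/\log N\le 2^{1/(c_p\eps)}=p^{2C/\eps}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:paley}]
Let $N=\min\{|A|,|B|\}$, and assume that $N>T+1$ and $N>p^C$. Put $K=K(A,B)$. Fix $b\in B$ and $a_0\in A$ with $a_0+b\ne0$. The quotients $(a+b)/(a_0+b)$, $a\in A$, are distinct. They belong to $R[A\cup(-B)]\subseteq K$, and all but at most one of them belong to $\G$. So $|\G\cap K|\ge N-1>T$, which forces $K=\F_q$. We also have $N\le|\G|+1\le|\G|^2\le q^{2\delta}$. Thus $2\log|K|/\log N\ge1/\delta$, and Theorem \ref{t:main} gives
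$$
    \log|\G|\ge c_p\log(1/\delta)\log N\,.
$$
This proves (\ref{f:paley}). If $q=p^n$ with $n$ prime, then $\F_p$ is the only proper subfield and one can take $T=p-1$.
\end{proof}

Because the coset in (\ref{f:hyp}) may depend on $b$, our results also apply to product sets in shifted subgroups. This is the setting of Diophantine tuples over finite fields; see \cite{KYY} and the references there.

\begin{corollary}\label{c:product}
Let $q$, $\delta$, $\G$ and $T$ be as in Corollary \ref{c:paley}, let $\lambda\in\F_q^*$, and let $A,B\subseteq\F_q^*$ satisfy $AB+\lambda\subseteq\G\cup\{0\}$. Then {\rm(\ref{f:paley})} holds.
\end{corollary}

\begin{proof}
For $b\in B$ we have $A+\lambda/b\subseteq b^{-1}\G\cup\{0\}$. Apply Corollary \ref{c:paley} to the sets $A$ and $\{\lambda/b:b\in B\}$.
\end{proof}

Shkredov \cite{Sh2} studied the case in which the smaller set is itself a subgroup, and obtained the exponent $1/3+o(1)$ in prime fields. In fixed characteristic we get arbitrarily small exponents here as well.

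\begin{corollary}\label{c:shift}
Let $H,\G\subseteq\F_q^*$ be subgroups with $|H|\ge p^C$, and suppose that $H+\lambda\subseteq\G\cup\{0\}$ for some $\lambda\ne0$. If $H$ and $\lambda$ generate the field $\F_q$, then
$$
    \frac{\log|\G|}{\log|H|}\ge c_p\log\left(\frac{2\log q}{\log|H|}\right).
$$
\end{corollary}

\begin{proof}
Take $A=H$ and $B=\lambda H$. For $h\in H$ we have $A+\lambda h=h(H+\lambda)\subseteq h\G\cup\{0\}$, so (\ref{f:hyp}) holds. For $h\in H\setminus\{1\}$ the set $R[A\cup(-B)]$ contains $(h^2-1)/(h-1)=h+1$ and $(-\lambda-1)/(h-1)$. Hence $K(A,B)$ contains $H$ and $\lambda$, and so it equals $\F_q$. Now apply Theorem \ref{t:main}.
\end{proof}

We do not expect the logarithm on the right of (\ref{f:main}) to be the true rate of growth.

\medskip
{\bf Question.}
Fix $p$ and $\eps$, and let $\G$ be sufficiently large. In Corollary \ref{c:structure}, is $|K|\le|\G|^{O(1)}$ with an absolute constant in the exponent?

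\end{document}
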